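\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand*{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CH}{\operatorname{CH}}

\def\qq{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\mm{\mathcal{M}}
\def\oo{\mathcal{O}}
\def\xx{\mathcal{X}}
\def\yy{\mathcal{Y}}
\def\dd{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[Gross-Schoen cycles of large height]{Gross-Schoen cycles of large height on a family of plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~de Jong's theorem that canonical Gross-Schoen cycles of genus three curves over the rationals can have arbitrarily large height. For odd $n>0$, the height attached to the curve $y^3+y=x^4+nx$ is $\frac{2}{3}\log n+O(1)$.
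\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve of genus $g \geq 2$ over a number field, assumed smooth, projective and geometrically connected. Given a divisor $e$ of degree one on $X$, B.~Gross and C.~Schoen \cite{gs} correct the small diagonal of $X^3$ by six partial diagonals to obtain a homologically trivial cycle $\Delta_e \in \CH^2(X^3)_\qq$. They also construct its Beilinson-Bloch height $\pair{\Delta_e,\Delta_e} \in \rr$, which we normalize to be invariant under finite extensions of the ground field. The cycle is called \emph{canonical} if the class of $(2g-2)e-K_X$ is torsion.

S.~Zhang \cite{zhgs} has expressed the height through the self-intersection of the relative dualizing sheaf and certain local invariants of $X$. His formula shows that the canonical cycles are those of smallest height. It presents their height as a difference of positive quantities, and leaves open whether this difference is non-negative, as the conjectures of H.~Gillet and C.~Soul\'e \cite{giso} would imply.

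R.~de Jong \cite[Theorem~A]{dj} proved that the height of a canonical Gross-Schoen cycle tends to infinity along some sequence of genus three curves over $\qq$. He applies Zhang's formula to a degenerating family whose stable models were found by J.~Gu\`ardia \cite{gu}. At the finite places he uses the modular form $\chi_{18}$ and a bound of K.~Yamaki for the Horikawa index. At the infinite place he uses a height jump computed by P.~Brosnan and G.~Pearlstein \cite{bp}. This approach is taken further by de Jong and F.~Shokrieh \cite{djs}, and in the thesis of R.~Wang \cite{wa}, who also evaluates the height numerically for one plane quartic given over $\zz$.

Two later results imply de Jong's theorem as well. J.~Laga and A.~Shnidman \cite{ls} show that for the curves $y^3=x^4+2tx^2+1$ the height is proportional to the N\'eron-Tate height of a point on an elliptic curve. Their proof constructs an isomorphism of relative Chow motives, determines a Mordell-Weil group, and verifies by computation that one specialization of the cycle has infinite order. Z.~Gao and Zhang \cite{gz} prove a Northcott property on a dense open subset of $\mm_g$ for every $g\geq 3$, by means of adelic line bundles and the mixed Ax-Schanuel theorem. For complete subvarieties of $\mm_g$ this property goes back to \cite[Theorem~1.3.5]{zhgs}.

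Here we obtain de Jong's theorem, with an explicit rate, from a calculation by hand on a different family.

\begin{mainthm} \label{main_intro}
For every odd integer $n>0$ the plane quartic
\[ X_n \colon \, y^3+y=x^4+nx \]
is a smooth curve of genus three over $\qq$. The height of a canonical Gross-Schoen cycle $\Delta_n$ on $X_n^3$ satisfies
\[ \pair{\Delta_n,\Delta_n} = \frac{2}{3}\log n + O(1) \, . \]
In particular, it tends to infinity with $n$.
\end{mainthm}

The family is chosen so that each term of Zhang's formula can be read off from the equation. First, the equation already defines a stable curve over $\zz$, with at most one node in each fiber. Second, the differential $\dd x/(3y^2+1)$ vanishes only along the section at infinity, so that the adjunction formula gives the self-intersection of the dualizing sheaf. Third, the Riemann surfaces $X_n(\cc)$ do not degenerate: they converge to the smooth curve $y^3=x^4+x$. At the infinite place we therefore need only continuity.

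The one deep result that we use is Zhang's formula, which is also the starting point of \cite{dj}. None of the other tools named above is required, and neither is the arithmetic Noether formula. The numerical reason for the positive sign in Theorem~\ref{main_intro} is already visible in \cite{ya} and \cite{dj}; see Remark~\ref{check}.

Sections \ref{sec:nonarch} and \ref{sec:arch} review the local invariants, in genus three only. In Section~\ref{sec:zhang} we state Zhang's formula and specialize it to curves of the kind just described. Section~\ref{sec:proof_main} reduces Theorem~\ref{main_intro} to one statement at the finite places and one at the infinite place. These are proved in Sections \ref{sec:proof_finite} and \ref{sec:proof_infinite}.

\section{Invariants at a finite place} \label{sec:nonarch}

We follow \cite[Section~3]{zhadm} and \cite[Sections~1.2 and~1.3]{zhgs}. Let $\xx$ be a stable curve of genus three over $\zz$ with smooth generic fiber, and let $p$ be a prime. Write $W$ for the ring of Witt vectors of $\overline{\FF}_p$. A node of the geometric fiber at $p$ has \emph{thickness} $m$ if the completed local ring of $\xx_W$ at the node is $W[[s_1,s_2]]/(s_1s_2-w)$ with $w \in W$ and $\ord_p w=m$.

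Let $\Gamma$ be the dual graph of the geometric fiber, with the thicknesses as edge lengths. Let $\delta$ be its total length, $r(x,y)$ its effective resistance function, and $K$ its canonical divisor, which has degree four and is supported on the vertices. The Green's function of a measure $\mu$ of mass one on $\Gamma$ is the symmetric function $g_\mu$ determined by
\begin{equation} \label{green}
g_\mu(x,x)-2g_\mu(x,y)+g_\mu(y,y)=r(x,y) \, , \qquad \int_\Gamma g_\mu(x,y) \, \mu(y)=0 \, .
\end{equation}
The \emph{admissible} measure is the unique $\mu$ for which $g_\mu(K,x)+g_\mu(x,x)$ is constant. With this measure one puts
\[ \epsilon_p=\int_\Gamma g_\mu(x,x)(4\mu+\delta_K) \, , \qquad
\varphi_p=-\frac{\delta}{4}+\frac{1}{4}\int_\Gamma g_\mu(x,x)(32\mu-\delta_K) \, , \]
where $\delta_K$ is the Dirac measure of $K$. Both invariants are zero if the fiber is smooth. We need only one further case. It is well known, see \cite[Section~4.4]{zhgs}, and we include the verification.

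\begin{lem} \label{circle}
If the geometric fiber at $p$ is irreducible with a single node, of thickness $m$, then $\epsilon_p=2m/9$ and $\varphi_p=m/9$.
\end{lem}

\begin{proof}
The graph is a circle of length $m$ with one vertex $o$, and $K=4o$. Points at distance $d$ have resistance $d(m-d)/m$, and the mean of this function over the circle is $m/6$. So the measure $\mu=\frac{2}{3}\delta_o+\frac{1}{3m}\dd x$ satisfies $\int r(x,y)\,\mu(y)=\frac{2}{3}r(o,x)+\frac{m}{18}$, and it follows that
\[ g_\mu(x,y)=\frac{r(o,x)+r(o,y)}{3}-\frac{r(x,y)}{2}+\frac{m}{108} \]
solves (\ref{green}). We find $4g_\mu(o,x)+g_\mu(x,x)=5m/108$, so $\mu$ is admissible. Integrating this identity gives $\int g_\mu(x,x)\,\mu=5m/108$, while $\int g_\mu(x,x)\,\delta_K=4m/108$. Substitution in the definitions gives the result.
\end{proof}

\section{Invariants at the infinite place} \label{sec:arch}

For the following notions see \cite{ar}, \cite{fa} and \cite[Section~1.3]{zhgs}. Let $C$ be a compact connected Riemann surface of genus three. Take holomorphic differentials $\theta_1,\theta_2,\theta_3$ that are orthonormal for the product $\frac{i}{2}\int_C \theta\wedge\overline{\theta'}$, and put $\mu_C=\frac{i}{6}\sum_j \theta_j\wedge\overline{\theta}_j$.

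For $P \in C$, the \emph{Arakelov metric} on $\oo(P)$ is the metric with first Chern form $\mu_C$ such that $\int_C\log\|1\|\,\mu_C=0$. The Arakelov metric on $\omega_C$ is the one for which all residue maps $\omega_C(P)|_P\to\cc$ are isometries. Its first Chern form is $4\mu_C$. The invariant of Zhang and N.~Kawazumi \cite{kaw} is
\[ \varphi(C)=\sum_{\lambda_\ell>0}\frac{2}{\lambda_\ell}\sum_{j,k=1}^3\left|\int_C\phi_\ell\,\theta_j\wedge\overline{\theta}_k\right|^2 , \]
where the $\phi_\ell$ are a real orthonormal basis of $L^2(C,\mu_C)$ with $\frac{\partial\overline{\partial}}{\pi i}\phi_\ell=\lambda_\ell\phi_\ell\,\mu_C$.

Suppose that $\eta$ is a differential on $C$ with divisor $4P$. The isomorphism $\oo(P)^{\otimes 4}\to\omega_C$ sending $1$ to $\eta$ has constant norm, because the two sides have the same Chern form. We write this norm as $\exp(-c(C,\eta))$. Then
\begin{equation} \label{scaling}
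c(C,a\eta)=c(C,\eta)-\log|a| \qquad \text{for } a\in\cc^\times .
\end{equation}

We shall use the standard fact that these objects vary continuously with $C$. To be precise, let $\yy\to T$ be a smooth proper holomorphic family of genus three curves $Y_t$ over a disk, with a holomorphic section $P$. Then the fiberwise Arakelov metrics form continuous metrics on $\oo_\yy(P)$ and $\omega_{\yy/T}$, and $\varphi(Y_t)$ is continuous in $t$. All three are in fact $C^\infty$; see for instance \cite{kaw} and \cite[Section~4]{djsecond}. In particular, if a section $(\xi_t)_{t \in T}$ of $\omega_{\yy/T}$ has divisor $4P$, then $c(Y_t,\xi_t)$ is continuous in $t$.

\section{Zhang's formula in genus three} \label{sec:zhang}

Let $\xx$ be a stable curve of genus three over $\zz$ with smooth generic fiber $X$. The minimal resolution $\xx'\to\xx$ is a regular semistable model of $X$. It is an isomorphism away from the nodes, and $\omega_{\xx'/\zz}$ is the pullback of $\omega_{\xx/\zz}$. Let $\bar{\omega}$ denote $\omega_{\xx'/\zz}$ with its Arakelov metric, and $\pair{\bar{\omega},\bar{\omega}}$ its Arakelov self-intersection. The next statement is \cite[Theorem~1.3.1 and equation~(1.2.1)]{zhgs}, for $g=3$ and ground field $\qq$.

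\begin{thm}[S.~Zhang] \label{zhang}
A canonical Gross-Schoen cycle $\Delta$ on $X^3$ has height
\[ \pair{\Delta,\Delta}=\frac{7}{4}\Big(\pair{\bar{\omega},\bar{\omega}}-\sum_p\epsilon_p\log p\Big)-\sum_p\varphi_p\log p-\varphi(X(\cc)) \, . \]
\end{thm}

When a canonical divisor is supported on one section, a familiar application of the adjunction formula computes $\pair{\bar{\omega},\bar{\omega}}$.

\begin{prop} \label{formula}
Assume that every geometric fiber of $\xx$ is irreducible with at most one node. Let $m_p$ be the thickness of the node at $p$, with $m_p=0$ if there is none. Assume also that $\omega_{\xx/\zz}$ has a section $\eta$ with divisor $4P$, where $P\in\xx(\zz)$ lies in the smooth locus. Then
\[ \pair{\Delta,\Delta}=\frac{42}{5}\,c(X(\cc),\eta)-\frac{1}{2}\sum_p m_p\log p-\varphi(X(\cc)) \, . \]
\end{prop}

\begin{proof}
Put $c=c(X(\cc),\eta)$. The divisor of $\eta$ on $\xx'$ is still $4P$, so $\bar{\omega}$ is the class of the Arakelov divisor $4P+cF_\infty$. Here $F_\infty$ is the fiber at infinity, which satisfies $\pair{P,F_\infty}=1$ and $\pair{F_\infty,F_\infty}=0$. Arakelov's adjunction formula $\pair{\bar{\omega}+P,P}=0$ from \cite{ar} now reads $5\pair{P,P}+c=0$. Therefore
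\begin{equation} \label{omegasq}
\pair{\bar{\omega},\bar{\omega}}=16\pair{P,P}+8c=\frac{24}{5}\,c \, .
\end{equation}
Lemma~\ref{circle} gives $\frac{7}{4}\epsilon_p+\varphi_p=\frac{1}{2}m_p$. Now apply Theorem~\ref{zhang}.
\end{proof}

\section{Proof of Theorem \ref{main_intro}} \label{sec:proof_main}

From here on $n$ is a positive odd integer. Let $\xx_n\subset\PP^2_\zz$ be given by
\[ y^3z+yz^3=x^4+nxz^3 \, . \]
This scheme is flat over $\zz$, with generic fiber $X_n$. Put
\[ P=(0:1:0) \, , \qquad \eta_n=\frac{\dd x}{3y^2+1} \, , \qquad D_n=3^{15}n^8+2^{22} \, , \]
where $\eta_n$ is written in the chart $z=1$. The following two propositions are proved in Sections \ref{sec:proof_finite} and \ref{sec:proof_infinite}.

\begin{prop} \label{finite_places}
The scheme $\xx_n$ is a stable curve of genus three with smooth generic fiber. The triple $(\xx_n,P,\eta_n)$ satisfies the assumptions of Proposition~\ref{formula}, with $m_p=\ord_p D_n$ for every prime $p$.
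\end{prop}

\begin{prop} \label{infinite_place}
As $n\to\infty$ one has
\[ c(X_n(\cc),\eta_n)=\frac{5}{9}\log n+O(1) \, , \qquad \varphi(X_n(\cc))=O(1) \, . \]
\end{prop}

By Proposition~\ref{finite_places} we have $\sum_p m_p\log p=\log D_n=8\log n+O(1)$. Propositions \ref{formula} and \ref{infinite_place} then give
\[ \pair{\Delta_n,\Delta_n}=\Big(\frac{42}{5}\cdot\frac{5}{9}-\frac{1}{2}\cdot 8\Big)\log n+O(1)=\frac{2}{3}\log n+O(1) \, , \]
which is Theorem~\ref{main_intro}. \qed

\section{Proof of Proposition \ref{finite_places}} \label{sec:proof_finite}

We begin at infinity. Every geometric fiber meets the line $z=0$ only in $P$. In the chart $y=1$ the equation is
\[ z(1+z^2-nxz^2)=x^4 \, . \]
So $\xx_n$ is smooth over $\zz$ along $P$, the function $x$ is a local equation for $P$, and the line $z=0$ cuts out the divisor $4P$. Under the adjunction isomorphism $\omega_{\xx_n/\zz}\cong\oo_{\xx_n}(1)$ the differential $\eta_n$ corresponds to $\pm z$, and hence has divisor $4P$. Moreover, each component of a geometric fiber meets the line $z=0$, and so passes through the smooth point $P$. All geometric fibers are therefore integral.

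Next we find the singular points. Let $(a,b)$ be a singular point of the affine curve $y^3+y=x^4+nx$ over an algebraically closed field $k$. Then
\begin{equation} \label{critical}
4a^3+n=0 \, , \qquad 3b^2+1=0 \, .
\end{equation}
The first equation rules out characteristic $2$, as $n$ is odd, and the second rules out characteristic $3$. Since $D_n$ is prime to $6$, this settles the primes $2$ and $3$.

In any other characteristic, (\ref{critical}) turns the equation of the curve into
\begin{equation} \label{values}
\frac{2b}{3}=\frac{3na}{4} \, .
\end{equation}
As $b\neq 0$, also $n \neq 0$ and $a\neq 0$ in $k$. The quadratic part $3b(y-b)^2-6a^2(x-a)^2$ of the equation is thus non-degenerate, and the singular point is a node. Squaring (\ref{values}) gives $a^2=-2^6/(3^5n^2)$. Together with $a^3=-n/4$ this forces
\[ a=\frac{3^5n^3}{2^8} \, , \qquad b=\frac{3^7n^4}{2^{11}} \, . \]
Conversely, these values satisfy (\ref{values}), as well as
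\[ 4a^3+n=2^{-22}\,nD_n \, , \qquad 3b^2+1=2^{-22}D_n \, . \]
So the fiber over $k$ has exactly one node if $D_n=0$ in $k$, and is smooth otherwise. In particular $X_n$ is smooth, and $\xx_n$ is a stable curve of genus three.

It remains to compute the thickness at a prime $p$ dividing $D_n$. By Hensel's lemma, the coordinates $a,b \in \FF_p^\times$ of the node lift to solutions $\alpha,\beta\in\zz_p^\times$ of (\ref{critical}). With $A=3n\alpha/4$ and $B=2\beta/3$ we have
\begin{align*}
x^4+nx & =A+(x-\alpha)^2(x^2+2\alpha x+3\alpha^2) \, , \\
y^3+y & =B+(y-\beta)^2(y+2\beta) \, .
\end{align*}
The last factors take the unit values $6\alpha^2$ and $3\beta$ at $(\alpha,\beta)$, so they are squares of units in $W[[x-\alpha,y-\beta]]$. In suitable formal coordinates $u,v$ the equation of $\xx_n$ thus becomes $B+v^2=A+u^2$, that is,
\[ (v-u)(v+u)=A-B \, . \]
Hence $m_p=\ord_p(A-B)$. By (\ref{values}) we have $A\equiv B \pmod p$, so that the sum $A^5+A^4B+\cdots+B^5\equiv 6B^5$ is a unit. We conclude that
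\[ m_p=\ord_p(A^6-B^6)=\ord_p\Big(\frac{3^6n^8}{2^{16}}+\frac{2^6}{3^9}\Big)=\ord_p D_n \, . \]
This proves Proposition~\ref{finite_places}. \qed

\section{Proof of Proposition \ref{infinite_place}} \label{sec:proof_infinite}

For $t\in\cc$ consider the projective plane quartic and the differential
\[ Y_t\colon \, v^3+tv=u^4+u \, , \qquad \xi_t=\frac{\dd u}{3v^2+t} \, . \]
As in Section~\ref{sec:proof_finite}, this family is smooth along the section $P=(0:1:0)$, and the $\xi_t$ form a section of its relative dualizing sheaf with divisor $4P$. The curve $Y_0$ is smooth, because $u^4+u$ has distinct roots. The family is therefore smooth over a disk around $t=0$. By Section~\ref{sec:arch}, the functions $\varphi(Y_t)$ and $c(Y_t,\xi_t)$ are continuous on this disk, and so remain bounded as $t\to 0$.

Now take $t=n^{-8/9}$. The substitution
\[ x=n^{1/3}u \, , \qquad y=n^{4/9}v \]
identifies $X_n(\cc)$ with $Y_t$, and $\eta_n$ with $n^{-5/9}\xi_t$. Using (\ref{scaling}) we obtain
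\[ \varphi(X_n(\cc))=\varphi(Y_t) \, , \qquad c(X_n(\cc),\eta_n)=\frac{5}{9}\log n+c(Y_t,\xi_t) \, . \]
Since $t\to 0$ as $n\to\infty$, this proves Proposition~\ref{infinite_place}. \qed

\begin{remark} \label{check}
The Faltings height gives an independent check on the constants. The differentials $\eta_n,x\eta_n,y\eta_n$ are a $\zz$-basis of $\mathrm{H}^0(\xx_n,\omega_{\xx_n/\zz})$. The substitution above takes them to $n^{-5/9}\xi_t$, $n^{-2/9}u\xi_t$ and $n^{-1/9}v\xi_t$, so the Faltings height of $X_n$ is $\frac{8}{9}\log n+O(1)$. The Noether formula \cite[Theorem~6]{fa} then yields
\[ \pair{\bar{\omega},\bar{\omega}}=\Big(12\cdot\frac{8}{9}-8\Big)\log n+O(1)=\frac{8}{3}\log n+O(1) \, , \]
in agreement with (\ref{omegasq}). In these terms Theorem~\ref{main_intro} reads
\[ \pair{\Delta_n,\Delta_n}=21\Big(\frac{1}{9}-\frac{3}{28}\Big)\log D_n+O(1) \, , \]
where $3/28$ is Zhang's $\lambda$-invariant of a loop of length one in genus three. The margin $\frac{1}{9}-\frac{3}{28}=\frac{1}{252}$ occurs in the local estimates of \cite[Section~11]{dj}, which parallel those of Yamaki \cite{ya} over function fields. In \cite{dj} these estimates keep the contributions of the finite places non-negative, and the growth is supplied by a degeneration over $\cc$. For the curves $X_n$ the margin itself supplies all of the growth.
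\end{remark}

\begin{thebibliography}{99}

\bibitem{ar} S.~Arakelov, \emph{An intersection theory for divisors on an arithmetic surface}. Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 1179--1192.

\bibitem{bp} P.~Brosnan, G.~Pearlstein, \emph{Jumps in the Archimedean height}. Duke Math. J. 168 (2019), 1737--1842.

\bibitem{fa} G.~Faltings, \emph{Calculus on arithmetic surfaces}. Ann. of Math. 119 (1984), 387--424.

\bibitem{gz} Z.~Gao, S.~Zhang, \emph{Heights of Ceresa and Gross-Schoen cycles}. arXiv:2407.01304.

\bibitem{giso} H.~Gillet, C.~Soul\'e, \emph{Arithmetic analogs of the standard conjectures}. In: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 129--140.

\bibitem{gs} B.~Gross, C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}. Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem{gu} J.~Gu\`ardia, \emph{A family of arithmetic surfaces of genus 3}. Pacific J. Math. 212 (2003), 71--91.

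\bibitem{djsecond} R.~de Jong, \emph{Second variation of Zhang's $\lambda$-invariant on the moduli space of curves}. Amer. J. Math. 135 (2013), 275--290. arXiv:1002.1618.

\bibitem{dj} R.~de Jong, \emph{On the height of Gross-Schoen cycles in genus three}. Res. Number Theory 4 (2018), article 38. arXiv:1711.02990.

\bibitem{djs} R.~de Jong, F.~Shokrieh, \emph{Jumps in the height of the Ceresa cycle}. arXiv:2104.10060.

\bibitem{kaw} N.~Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green function}. arXiv:0801.4218.

\bibitem{ls} J.~Laga, A.~Shnidman, \emph{Ceresa cycles of bielliptic Picard curves}. arXiv:2312.12965.

\bibitem{wa} R.~Wang, \emph{Explicit computation of the height of a Gross-Schoen cycle}. PhD thesis, Leiden University, 2022. \url{https://hdl.handle.net/1887/3480346}.

\bibitem{ya} K.~Yamaki, \emph{Graph invariants and the positivity of the height of the Gross-Schoen cycle for some curves}. Manuscripta Math. 131 (2010), 149--177.

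\bibitem{zhadm} S.~Zhang, \emph{Admissible pairing on a curve}. Invent. Math. 112 (1993), 171--193.

\bibitem{zhgs} S.~Zhang, \emph{Gross-Schoen cycles and dualising sheaves}. Invent. Math. 179 (2010), 1--73. arXiv:0812.0371.

\end{thebibliography}

\end{document}
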